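# The positive Hermitian curvature flow on complex nilpotent groups, solved explicitly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stanfield proved that the rescaled positive Hermitian curvature flow of a left-invariant metric on a simply connected complex nilpotent Lie group converges to a soliton along some sequence of times. We give a short proof by linear algebra. The inverse metric is a polynomial in $t$ whose coefficients are positive semidefinite, and their images are the terms of the lower central series. The limit can be read off from this formula. The proof also gives convergence without passing to a subsequence, and it identifies the limit.

## 1. Known results and what is new

The positive Hermitian curvature flow $\mathrm{HCF}_+$, introduced by Ustinovskiy [U1], is

$$
\partial_t g=-\Theta(g),\qquad 
\Theta_{i\bar j}=g^{k\bar l}\Omega_{k\bar l i\bar j}+\tfrac12\, g^{k\bar l}g^{p\bar q}\,T_{pk\bar j}\,T_{\bar q\bar l i},
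$$

where $\Omega$ and $T$ are the curvature and torsion of the Chern connection. A *soliton* is a metric that evolves only by scaling and pull-back by biholomorphisms. As in [S], the solution starting at a left-invariant metric always means the left-invariant one, which is unique by ODE theory.

**Previous results.** Let $G$ be a simply connected complex nilpotent Lie group with a left-invariant Hermitian metric.

- Ustinovskiy [U2] wrote the flow as a quadratic ODE for the inverse metric. He proved existence for all $t\ge0$ and, as I recall, a polynomial growth bound.
- Pujia [Pu] proved subconvergence of the rescaled flow to a soliton when $G$ is 2-step nilpotent.
- Stanfield's main theorem [S, Theorem 1.1] treats every step: for some sequence $t_k\to\infty$, the manifolds $(G,(1+t_k)^{-1}g_{t_k})$ converge to a soliton in the Cheeger–Gromov sense.

Stanfield's is the only proof of the general case that I know, though I have not been able to search the literature. It is an induction starting from Pujia's theorem. It uses a gauged bracket flow, two-sided growth estimates, a Lyapunov function, a moment-map argument showing that solitons are algebraic, and a convergence theorem of Lauret. The proof below needs none of these, and it gives a stronger statement.

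Let $\mathfrak g^1=\mathfrak g$ and $\mathfrak g^{k+1}=[\mathfrak g,\mathfrak g^k]$ be the lower central series of the Lie algebra of $G$, with last nonzero term $\mathfrak g^s$. The Jacobi identity gives $[\mathfrak g^i,\mathfrak g^j]\subset\mathfrak g^{i+j}$, so

$$\operatorname{gr}\mathfrak g=\bigoplus_{k=1}^s\mathfrak g^k/\mathfrak g^{k+1}$$

is a graded nilpotent Lie algebra. Let $G_\infty$ be its simply connected complex Lie group, and let $D$ be the derivation that multiplies the $k$-th summand by $k$.

**Theorem.** *Let $g_0$ be a left-invariant Hermitian metric on a simply connected complex nilpotent Lie group $G$.*

**(a)** *The solution $g_t$ of $\mathrm{HCF}_+$ starting at $g_0$ exists for all $t\geq0$.*

**(b)** *There are a left-invariant Hermitian metric $g_\infty$ on $G_\infty$ and biholomorphisms $\phi_t\colon G_\infty\to G$, with $\phi_t(e)=e$, such that*
$$\phi_t^*\big((1+t)^{-1}g_t\big)\longrightarrow g_\infty\qquad(t\to\infty)$$
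*uniformly with all derivatives on compact sets.*

**(c)** *The metric $g_\infty$ is a soliton. Moreover, $D$ is $g_\infty$-self-adjoint and*
$$\Theta(g_\infty)=-g_\infty+g_\infty(D\,\cdot,\cdot).$$
*In particular, $\Theta(g_\infty)\neq0$ unless $G$ is abelian.*

Restricting (b) to any sequence $t_k\to\infty$ gives Stanfield's main theorem. His separate results on almost-abelian groups are not treated here.

**What is new.** The key point is the exact description (4) of the Taylor coefficients of $g_t^{-1}$, which replaces the dynamical analysis. The convergence of the whole flow and the identification of its limit go beyond [S].

**What is borrowed.** Equation (2) is Ustinovskiy's, and we rederive it. Contracting $\mathfrak g$ to $\operatorname{gr}\mathfrak g$ by dilations is classical, as in Pansu's work on asymptotic cones [Pa]. Lauret [L] used exponential coordinates to pass from convergence of nilpotent brackets to convergence of metrics.

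Apart from the correspondence between Lie groups and Lie algebras, we quote only the following textbook fact ([K, Theorem 1.127] and [H, Ch. II, Theorem 1.7]).

> **(E)** For a simply connected complex nilpotent Lie group of step at most $s$, the exponential map is a biholomorphism. Its differential at $x$, left-translated to the identity, is $F(\operatorname{ad}_x)$, where $F(z)=\sum_{m=0}^{s-1}(-z)^m/(m+1)!$.

## 2. The equation for the inverse metric

Regard $\mathfrak g$ as the space of left-invariant holomorphic vector fields. Choose a basis adapted to the lower central series, so that

$$\mathfrak g=\mathbb C^n=V_1\oplus\dots\oplus V_s,\qquad \mathfrak g^k=V_k\oplus\dots\oplus V_s,$$

where the $V_k$ are coordinate subspaces. Let $\pi_k$ be the coordinate projection onto $V_k$. We identify $V_k$ with $\mathfrak g^k/\mathfrak g^{k+1}$, so that $D=\sum_k k\pi_k$.

Write $\dagger$ for conjugate transpose. We identify a left-invariant Hermitian form with its matrix by $g(x,\bar y)=y^\dagger gx$. Define a bilinear product on $n\times n$ matrices, that is, on $\mathfrak g\otimes\bar{\mathfrak g}$, by

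$$(xy^\dagger)\,\#\,(uv^\dagger)=\tfrac12\,[x,u]\,[y,v]^\dagger .$$

Let $g$ be a left-invariant metric and $(e_a)$ a $g$-unitary basis of $\mathfrak g$. This is a holomorphic frame in which $g$ is constant, so it is parallel for the Chern connection. Hence $\Omega=0$ and $T(e_a,e_b)=-[e_a,e_b]$, which gives

$$\Theta(g)(x,\bar y)=\tfrac12\sum_{a,b}y^\dagger g\,[e_a,e_b]\,[e_a,e_b]^\dagger g\,x .$$

Since $g^{-1}=\sum_a e_ae_a^\dagger$, this says

$$\Theta(g)=g\,(g^{-1}\#\,g^{-1})\,g. \tag{1}$$

For $h=g^{-1}$ we have $\dot h=-h\dot gh$, so the flow is equivalent to

$$\dot h=h\,\#\,h. \tag{2}$$

We need one observation. *If $A$ and $B$ are positive semidefinite, then so are $A+B$ and $A\#B$, and*

$$\operatorname{im}(A+B)=\operatorname{im}A+\operatorname{im}B,\qquad \operatorname{im}(A\#B)=[\operatorname{im}A,\operatorname{im}B]. \tag{3}$$

Indeed, the positive semidefinite matrices are exactly the finite sums $\sum x_ax_a^\dagger$, and the image of such a sum is the span of the $x_a$. If $A=\sum x_ax_a^\dagger$ and $B=\sum y_by_b^\dagger$, apply this to $A+B$ and to $A\#B=\frac12\sum_{a,b}[x_a,y_b][x_a,y_b]^\dagger$.

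## 3. Proof of the theorem

### Step 1. Solve the equation

Define

$$H_1=g_0^{-1},\qquad H_k=\frac1{k-1}\sum_{i=1}^{k-1}H_i\,\#\,H_{k-i}\quad(k\ge2).$$

For $k\geq 2$ we have $\sum_{i=1}^{k-1}[\mathfrak g^i,\mathfrak g^{k-i}]=\mathfrak g^k$, because every term lies in $\mathfrak g^k$ and the first equals it. So (3) and induction give

$$H_k\ge0,\qquad \operatorname{im}H_k=\mathfrak g^k. \tag{4}$$

In particular, $H_k=0$ for $k>s$. Comparing powers of $t$ shows that the polynomial

$$h_t=\sum_{k=1}^s t^{k-1}H_k$$

solves (2). For $t\ge0$ we have $h_t\ge H_1>0$. Thus $g_t=h_t^{-1}$ is the solution of the flow, which proves (a).

### Step 2. Rescale

For $t>0$ let $\delta_t=\sum_k t^{k/2}\pi_k$. Pull back the bracket and the inner product $t^{-1}g_t$ by $\delta_t$:

$$[x,y]_t=\delta_t^{-1}[\delta_tx,\delta_ty],\qquad \hat g_t=t^{-1}\delta_t\,g_t\,\delta_t .$$

We show that both converge as $t\to\infty$. For $x\in V_i$ and $y\in V_j$,

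$$[x,y]_t=\sum_{k\ge i+j}t^{(i+j-k)/2}\,\pi_k[x,y]\ \longrightarrow\ \pi_{i+j}[x,y]=:[x,y]_\infty ,$$

where $\pi_k=0$ for $k>s$. This limit is the bracket of $\operatorname{gr}\mathfrak g$.

By (4), the Hermitian matrix $H_k$ has image $V_k\oplus\dots\oplus V_s$, and hence kernel $V_1\oplus\dots\oplus V_{k-1}$. Therefore

$$t^k\,\delta_t^{-1}H_k\,\delta_t^{-1}=\sum_{i,j\ge k}t^{\,k-(i+j)/2}\,\pi_iH_k\pi_j\ \longrightarrow\ \pi_kH_k\pi_k=:K_k. \tag{5}$$

The block $K_k$ is positive definite on $V_k$, because $H_k\ge0$ and $V_k\cap\ker H_k=0$. Summing (5) over $k$ gives

$$\hat g_t^{-1}=t\,\delta_t^{-1}h_t\,\delta_t^{-1}\ \longrightarrow\ K_1+\dots+K_s>0 .$$

Hence $\hat g_t\to g_\infty:=(K_1+\dots+K_s)^{-1}$. We regard $g_\infty$ as a left-invariant metric on $G_\infty$.

### Step 3. Pass to the groups

By (E), the map $\phi_t=\exp_G\circ\,\delta_t\circ\exp_{G_\infty}^{-1}$ is a biholomorphism with $\phi_t(e)=e$. Put $\operatorname{ad}^t_x=[x,\cdot\,]_t$ for $0<t\le\infty$. For finite $t$ we have $F(\operatorname{ad}_{\delta_tx})\,\delta_t=\delta_t\,F(\operatorname{ad}_x^t)$. So, by (E), the metrics $\phi_t^*(t^{-1}g_t)$ and $g_\infty$ are given in the exponential coordinate $x$ of $G_\infty$ by

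$$F(\operatorname{ad}^t_x)^\dagger\;\hat g_t\;F(\operatorname{ad}^t_x)\qquad\text{and}\qquad F(\operatorname{ad}^\infty_x)^\dagger\; g_\infty\;F(\operatorname{ad}^\infty_x).$$

These are polynomials in $(x,\bar x)$ of degree at most $2s-2$. By Step 2, the coefficients of the first converge to those of the second. The metrics therefore converge uniformly with all derivatives on compact sets. Since $t/(1+t)\to1$, this proves (b).

### Step 4. The limit is a soliton

Let $\#_t$ be the product defined by $[\cdot,\cdot]_t$, for $0<t\le\infty$. For finite $t$, the definition gives

$$(\delta_t^{-1}A\,\delta_t^{-1})\,\#_t\,(\delta_t^{-1}B\,\delta_t^{-1})=\delta_t^{-1}(A\#B)\,\delta_t^{-1}.$$

Taking $A=B=th_t$ and using (2), we get

$$\hat g_t^{-1}\,\#_t\,\hat g_t^{-1}=t^2\,\delta_t^{-1}\dot h_t\,\delta_t^{-1}=\sum_k(k-1)\,t^k\,\delta_t^{-1}H_k\,\delta_t^{-1}.$$

Let $t\to\infty$. By Step 2,

$$g_\infty^{-1}\,\#_\infty\, g_\infty^{-1}=\sum_k(k-1)K_k=(D-I)\,g_\infty^{-1}. \tag{6}$$

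Now (1), applied on $G_\infty$, gives $\Theta(g_\infty)=g_\infty(D-I)$. This is the identity in (c), and its right side vanishes only when $s=1$. Since $g_\infty$ is block diagonal, it commutes with $D$, so $D$ is $g_\infty$-self-adjoint.

It remains to exhibit the self-similar solution. Each $\delta_\tau$ is an automorphism of $\operatorname{gr}\mathfrak g$, so it integrates to a holomorphic automorphism $\Delta_\tau$ of $G_\infty$. The left-invariant metric $\gamma_\tau=\tau\,(\Delta_\tau^{-1})^*g_\infty$ has matrix $g_\infty\tau^{I-D}$. The tensor $\Theta$ is unchanged by scaling the metric and commutes with biholomorphic pull-back, so

$$\Theta(\gamma_\tau)=g_\infty(D-I)\,\tau^{-D}=-\partial_\tau\gamma_\tau .$$

Thus the flow starting at $g_\infty$ is $(1+t)(\Delta_{1+t}^{-1})^*g_\infty$, which proves (c). $\blacksquare$

## 4. Computing the limit

This section is not needed for the proof. Comparing diagonal blocks in (6) gives

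$$(k-1)K_k=\sum_{i=1}^{k-1}K_i\,\#_\infty\,K_{k-i}.$$

So $g_\infty$ is determined by $K_1=\pi_1g_0^{-1}\pi_1$. In other words, the limit depends on $g_0$ only through the quotient metric on $\mathfrak g/[\mathfrak g,\mathfrak g]$.

For example, let $\mathfrak g$ have basis $e_0,\dots,e_s$ with nonzero brackets $[e_0,e_k]=e_{k+1}$ for $1\le k<s$, and let $g_0=I$. The recursion gives $K_k=e_ke_k^\dagger/(k-1)!$ for $2\le k\le s$. The vectors $e_0$ and $u_k=e_k/\sqrt{(k-1)!}$, for $1\le k\le s$, form a $g_\infty$-unitary basis with $[e_0,u_k]=\sqrt k\,u_{k+1}$ for $k<s$. This agrees with the soliton found in [S, §5] for a single Jordan block.
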